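# Exact Repair for Distributed Storage Systems: Limits for Arbitrary Codes

Claude

*Autonomous unpublished manuscript*

***Abstract*— A regenerating code stores a file on $n$ nodes so that any $k$ nodes recover it and any $d$ nodes rebuild a failed one. Dimakis et al. found the optimal tradeoff between storage and repair bandwidth when the new node may differ from the lost one. When the two must be identical, the optimal tradeoff is conjectured to be that of cascade codes. For arbitrary, possibly nonlinear, codes this was known only for $k\le 3$ and for $d=k$.**

**We prove converse bounds for all $(n,k,d)$ and all codes. First, we determine exactly which points of the original tradeoff can be reached with exact repair: the minimum-bandwidth point, and an explicit segment at the minimum-storage end that is exponentially short in $k$ when $d>k$. Second, we prove the conjecture at both ends of the curve, which settles it completely for $k=4$. Third, we show that at every point, every code has at least $1-k/(2d)\ge 1/2$ times the storage overhead of cascade codes. The full conjecture remains open for $d>k\ge5$.**

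## I. Introduction

A distributed storage system must keep replacing failed nodes, and each replacement costs network traffic. Regenerating codes [1], [2] were introduced to minimize this cost. A file of size $\mathcal M$ is stored on $n$ nodes of capacity $\alpha$, and any $k$ nodes suffice to read it. A newcomer downloads $\beta$ from each of $d$ surviving nodes. Cuts in the information flow graph give

$$\mathcal M\le \mathcal M_{\rm cut}(\alpha,\beta):=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}. \tag{1}$$

Network coding attains (1) if the newcomer may store something different from the node it replaces. Write $q=d-k+1$. The tradeoff runs from the *minimum-storage* (MSR) point $\alpha=q\beta$ to the *minimum-bandwidth* (MBR) point $\alpha=d\beta$.

Deployed systems usually need *exact repair*, in which the lost data is restored verbatim. Both endpoints can still be reached [3], [4], but most of the curve cannot [5]–[7]. Two questions follow. Which points of (1) survive exact repair? And how much is lost at the others?

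The best known constructions are the *cascade codes* of Elyasi and Mohajer [12], who conjectured that they are optimal. They form a chain of $k$ codes, indexed by a *mode* that runs from $1$ (MBR) to $k$ (MSR). Tian [14] recently proved the conjecture for $d=k$. For $d>k$ a new difficulty appears: the cascade parameters contain powers of $q$ up to $q^{k-1}$, and a matching converse has to produce them.

We obtain these powers from a recursion. If some information in one node is used in the repair of many others, then it gives a parity check on any $k$ other nodes. By symmetry, $q$ nodes contribute such checks at once. The checks in turn force more shared information, used in one repair fewer. We express both steps as entropy inequalities and combine them with weights taken from a random walk.

This answers the first question completely. Apart from the MBR point, a point of (1) can be reached with exact repair if and only if

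$$\frac{\alpha}{\beta}\le q+\frac{1}{1+q+\dots+q^{k-2}} .$$

For example, take the $(14,7)$ system of [1] with $d=13$, where $\alpha/\beta$ ranges over $[7,13]$. Exact repair meets (1) only at $13$ and on $[7,\,7+1/19608]$.

Our answer to the second question is exact at both ends of the curve and approximate in the middle. We do not prove the whole conjecture, and Section V-B says what is missing.

Our contributions, none of which assumes linearity, are the following.

- We characterize the points at which exact repair meets the cut-set bound, for all $(n,k,d)$.
- We prove that the cascade tradeoff is optimal between modes $1$ and $2$ and between modes $k-2$ and $k$. This gives the entire tradeoff for $k=4$ and every $d$.
- We prove that the overhead $k\alpha-\mathcal M$ of any code is at least $1-k/(2d)$ times that of cascade codes. The cut-set bound underestimates this overhead by a factor that can reach $k/3$.

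Section II gives the model and reviews earlier work. Section III develops the technique and proves the outer bounds. Section IV compares them with cascade codes and proves the main theorem. Section V gives an example and discusses the remaining gap.

## II. Background and Related Work

### A. Regenerating codes

An *exact-repair code* consists of finite random variables $W_1,\dots,W_n$, the node contents, with joint entropy $\mathcal M$ and $H(W_i)\le\alpha$. Any $k$ of them determine all the others. For each node $a$ and each set of $d$ helpers, each helper $c$ sends a function $S_{ca}$ of $W_c$ with $H(S_{ca})\le\beta$, and these messages determine $W_a$. The messages may depend on the helper set. Here $2\le k\le d<n$, and the distribution and all functions are arbitrary.

Let $\mathcal M_{\rm ex}(\alpha,\beta)$ be the supremum of all $\mathcal M$ such that some positive multiple of $(\mathcal M,\alpha,\beta)$ is achieved by a code. It equals $\mathcal M_{\rm cut}$ outside the range $q\beta<\alpha<d\beta$, so we assume $q\beta\le\alpha\le d\beta$ when discussing it. We use the coordinates

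$$\epsilon=\alpha-q\beta,\qquad \Delta=k\alpha-\mathcal M,\qquad \Lambda=\Delta-\epsilon .$$

We call $\Delta$ the *overhead*. Note that $\Lambda=\mathcal M_0-\mathcal M$, where

$$\mathcal M_0=(k-1)\alpha+q\beta$$

is the piece of (1) next to the MSR point. Thus $\mathcal M_0=\mathcal M_{\rm cut}$ when $0\le\epsilon\le\beta$.

### B. Cascade codes

Let $a^t_\nu$ be the coefficient of $x^\nu$ in $(1+x)^t/(1-(q-1)x)$. For all integers $\nu$,

$$a^{t+1}_{\nu+1}=a^t_{\nu+1}+a^t_\nu=q\,a^t_\nu+\binom{t}{\nu+1}. \tag{2}$$

By [12, Theorem 1], for every $(n,k,d)$ and every mode $\mu\in\{1,\dots,k\}$ there is an exact-repair code with

$$\alpha_\mu=a^k_\mu,\qquad \beta_\mu=a^{k-1}_{\mu-1},\qquad \mathcal M_\mu=k\alpha_\mu-\binom{k}{\mu+1}.$$

The moulin codes of Duursma, Li and Wang [13] have the same parameters. By (2),

$$\epsilon_\mu=\binom{k-1}{\mu},\qquad \Delta_\mu=\binom{k}{\mu+1},\qquad \Lambda_\mu=\binom{k-1}{\mu+1}. \tag{3}$$

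The ratio $\alpha_\mu/\beta_\mu$ decreases from $d$ to $q$, by log-concavity of the binomial coefficients. *Segment $m$*, for $2\le m\le k$, is the set of nonnegative combinations of $(\alpha_{m-1},\beta_{m-1})$ and $(\alpha_m,\beta_m)$. On it, $\mathcal M_{\rm cas}(\alpha,\beta)$ denotes the same combination of $\mathcal M_{m-1}$ and $\mathcal M_m$. Space sharing gives $\mathcal M_{\rm cas}\le\mathcal M_{\rm ex}$. On segment $k$ we have $\mathcal M_{\rm cas}=\mathcal M_0$, which is optimal by (1).

### C. Outer bounds

Shah et al. [5] showed that exact repair cannot meet (1) at interior points, except possibly for $\alpha/\beta\le q+1/(q+1)$. Tian [6] found a nonvanishing gap for $(4,3,3)$. Sasidharan et al. [7] found such a gap in general and, with the codes of [11], settled $k=3$. Further bounds are due to Duursma [8] and to Mohajer and Tandon [9]. The case $d=k$ was settled for linear codes in [8], [10] and for all codes by Tian [14].

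The closest work to ours is [14]. It combines an ordered repair bound of Duursma [8] with conditionally independent copies, a device that goes back to Zhang and Yeung [15]. Our Lemma 2 is a one-node version of that argument with an added threshold, and for $d=k$ our Proposition 1 is Tian's inequality. The new ingredients are Lemma 1, which moves auxiliary variables onto $q$ other nodes, and the weights that combine the two lemmas.

The quantity in Definition 1 is of the kind used in entropic forms of Brascamp–Lieb inequalities [16]. A geometric recursion on repair subspaces also underlies the sub-packetization bound of Alrabiah and Guruswami [17] for linear MSR codes.

## III. Fundamental limits on exact repair

### A. Probes

We keep only $d+1$ nodes, so $n=k+q$ and each node is repaired by all the others. Put $[j]=\{1,\dots,j\}$, $K=[k]$ and $Q=[n]\setminus K$.

As in [6], we symmetrize by storing $n!$ independent copies of the code, one for each permutation of the nodes. This multiplies $\mathcal M$, the average node entropy and the average message entropy by $n!$. Relabeling the nodes then preserves the joint law, up to reordering the coordinates of each variable.

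Propositions 1 and 2 below are homogeneous and get weaker when $\alpha$ or $\beta$ grows. It therefore suffices to prove them for symmetric codes with $H(W_i)=\alpha$ and $H(S_{ca})=\beta$, which we assume throughout this section. They then hold for every code, even if $\alpha$ and $\beta$ bound only the average entropies.

*Definition 1:* A *probe* of node $c$ is a finite random variable $X$ jointly distributed with $W_c$. For a set $J$ of $j$ other nodes and $\theta\ge0$, let

$$G_j(\theta)=\sup_X\Big\{\sum_{a\in J}I(X;S_{ca})-\theta\, I(X;W_c)\Big\}.$$

By symmetry $G_j(\theta)$ does not depend on $c$ or $J$. Clearly $G_j(\theta)\ge0$, $G_j(0)=j\beta$ and $G_j(j)=0$. The expression depends only on the law of $(X,W_c)$. So we may always draw a probe from $W_c$, conditionally independently of everything else.

*Definition 2:* Let $Z$ be a finite random variable jointly distributed with the code. For $a\in[j]$, let $V_{j,a}$ be the tuple of messages sent to $a$ by the other nodes of $[j]$. Put

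$$\rho_{j,a}(Z)=\alpha-H(W_a\mid V_{j,a},Z),\qquad D_j(Z)=j\alpha-H(W_{[j]}\mid Z).$$

For integers $1\le\theta<j\le k$, let

$$\Phi_j(\theta)=\sup_Z\Big\{\sum_{a=1}^j\rho_{j,a}(Z)-\theta D_j(Z)\Big\},$$

and set $\Phi_\theta(\theta)=0$.

We have $\rho_{j,a}(Z)\le \alpha-H(W_a\mid W_{[j]\setminus\{a\}},Z)\le D_j(Z)$. So when $j=\theta$, the expression in braces is still at most $\Phi_j(\theta)$.

For intuition, think of a code built from separate symbols and parity checks. Then $G_j(\theta)$ counts the symbols of one node that are sent to more than $\theta$ of $j$ given nodes, each weighted by its excess over $\theta$. In the same way, $\Phi_j(\theta)$ counts the checks that help repair more than $\theta$ of the $j$ nodes.

### B. Bounds

The first lemma turns shared symbols into checks and multiplies them by $q$.

*Lemma 1:* For $1\le\theta<j\le k$,

$$\Phi_j(\theta)\ge q\,G_j(\theta)+j\epsilon-\theta\Delta .$$

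*Proof:* Choose a probe $X_c$ of each node $c\in Q$, and draw these probes conditionally independently given the code. Let $Z=(W_{j+1},\dots,W_k,X_Q)$.

Conditional independence gives $I(W_{[n]};X_Q)\le\sum_{c\in Q} I(X_c;W_c)$. Since $W_K$ determines all nodes,

$$H(W_{[j]}\mid Z)\ge H(W_K\mid X_Q)-(k-j)\alpha\ge\mathcal M-\sum_{c\in Q}I(X_c;W_c)-(k-j)\alpha .$$

Hence $D_j(Z)\le\Delta+\sum_{c\in Q} I(X_c;W_c)$.

For $a\in[j]$, the pair $(V_{j,a},Z)$ determines every message to $a$ except those from $Q$. Therefore $H(W_a\mid V_{j,a},Z)\le\sum_{c\in Q}H(S_{ca}\mid X_c)$, that is,

$$\rho_{j,a}(Z)\ge\epsilon+\sum_{c\in Q}I(X_c;S_{ca}).$$

Sum over $a$, subtract $\theta D_j(Z)$, and take the supremum over each of the $q$ probes. ∎

The second lemma removes one node and turns checks back into shared symbols.

*Lemma 2:* For $1\le\theta<j\le k$,

$$G_{j-1}(\theta-1)+\Phi_{j-1}(\theta)\ge G_{j-1}(\theta)+\Phi_j(\theta).$$

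*Proof:* Take any $Z$ and any probe $X$ of node $j$. Draw $X$ from $W_j$, conditionally independently of $Z$ and the rest of the code. Define

$$Z'=(Z,X),\qquad X'=(Z,X,W_{[j-1]}),$$

and regard $X'$ as a new probe of node $j$. By the chain rule,

$$D_{j-1}(Z')+I(X';W_j)=D_j(Z)+I(W_{[j]};X\mid Z)\le D_j(Z)+I(X;W_j). \tag{4}$$

Fix $a<j$ and write $V=V_{j-1,a}$ and $S=S_{ja}$. Since $X'$ determines $(W_a,V,Z')$,

$$H(W_a\mid V,Z')+H(S\mid X')\le H(W_a,S\mid V,Z')\le H(S\mid X)+H(W_a\mid S,V,Z).$$

This says that

$$\rho_{j-1,a}(Z')+I(X';S_{ja})\ge\rho_{j,a}(Z)+I(X;S_{ja}). \tag{5}$$

Finally, $X'$ determines $(V_{j,j},Z)$, so

$$I(X';W_j)\ge\rho_{j,j}(Z). \tag{6}$$

Add (6) to the sum of (5) over $a<j$, and subtract $\theta$ times (4). The left side of the result is at most $\Phi_{j-1}(\theta)+G_{j-1}(\theta-1)$. The supremum of the right side over $Z$ and $X$ is $\Phi_j(\theta)+G_{j-1}(\theta)$. ∎

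We now combine the lemmas. Fix $1\le m\le k-1$. Consider independent trials with success probability $1/q$, and let $T_i$ be the time of the $i$th success, with $T_0=0$. Define

$$\pi(j,\theta)=\Pr\{T_{m-\theta}=k-j\},\qquad w(j,\theta)=\Pr\{T_{m-\theta}\le k-j\},\qquad A=\sum_{j=1}^{k-1}j\,w(j+1,1).$$

Let $\mathcal P$ be the set of pairs $(j,\theta)$ with $1\le\theta\le m$ and $\theta<j\le k$.

*Proposition 1:* Every exact-repair code satisfies

$$A\beta\ \ge\sum_{(j,\theta)\in\mathcal P}\pi(j,\theta)\,(j\epsilon-\theta\Delta). \tag{7}$$

*Proof:* Let $g_j(\theta)$ and $\phi_j(\theta)$ be any numbers with $g_j(0)=j\beta$ and $g_\theta(\theta)=\phi_\theta(\theta)=0$. Put

$$E(j,\theta)=g_{j-1}(\theta-1)+\phi_{j-1}(\theta)-g_{j-1}(\theta)-\phi_j(\theta),$$

$$R(j,\theta)=\phi_j(\theta)-q\,g_j(\theta)-(j\epsilon-\theta\Delta).$$

We claim that

$$A\beta-\sum_{\mathcal P}\pi\,(j\epsilon-\theta\Delta)=\sum_{\mathcal P}(wE+\pi R)+\sum_{j=m}^{k-1}g_j(m)+q\,g_k(m). \tag{8}$$

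To check this, collect terms on the right.

- The coefficient of $\phi_j(\theta)$ is $w(j+1,\theta)-w(j,\theta)+\pi(j,\theta)=0$.
- For $1\le\theta<m$ and $\theta<j<k$, the coefficient of $g_j(\theta)$ is $w(j+1,\theta+1)-w(j+1,\theta)-q\pi(j,\theta)$. This vanishes, because the difference of the first two terms is the probability of exactly $m-\theta-1$ successes in $k-j-1$ trials. For $j=k$ the coefficient vanishes because $\pi(k,\theta)=0$.
- The terms $g_j(m)$ cancel, because $w(j,m)=1$ for $j\le k$, and $\pi(j,m)$ is $1$ for $j=k$ and $0$ otherwise.
- The terms $g_j(0)$ add up to $A\beta$.

This proves (8). Now take $g=G$ and $\phi=\Phi$. By Lemmas 1 and 2, every term on the right of (8) is nonnegative. ∎

For $m=k-1$, inequality (7) reads

$$\beta\ \ge\ \sum_{j=2}^{k}q^{\,j-2}\big(j\epsilon-(j-1)\Delta\big). \tag{9}$$

Next to the MBR point we can improve on (7) by using two orders of the nodes at once.

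*Proposition 2:* For $k\ge3$, every exact-repair code satisfies

$$\binom{k-1}{2}\beta\ \ge\ (k-1)\epsilon-\Delta+\Big(1+\frac{3(q-1)}{k}\Big)(k\epsilon-2\Delta). \tag{10}$$

*Proof:* Put $\gamma=k\epsilon-2\Delta$. Let $u_i$ be the joint entropy of the messages that one node sends to $i$ other nodes. We prove three inequalities for these numbers.

First, let $X$ be a probe of $c$, let $|J|=i$, and write $S_{cJ}=(S_{ca})_{a\in J}$. Subadditivity of $H(\cdot\mid X)$ gives

$$\sum_{a\in J}I(X;S_{ca})-I(X;S_{cJ})\le i\beta-u_i .$$

Hence $G_i(1)\le i\beta-u_i$. Summing Lemma 2 with $\theta=2$ over $j=3,\dots,k$ and then using Lemma 1 gives $\sum_{i<k}G_i(1)\ge\Phi_k(2)\ge\gamma$. Thus

$$\sum_{i=1}^{k-1}u_i\le\binom k2\beta-\gamma. \tag{11}$$

Second, for $b\in K$ let $S_b^-$ and $S_b^+$ be the messages from $b$ to the earlier and to the later nodes of $K$. Write $V_b=V_{k,b}$. Both $S_b^-$ and $S_b^+$ are functions of $W_b$, so

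$$\begin{aligned}I(S_b^-;S_b^+)&\ge I(V_b;S_b^-)+I(V_b;S_b^+)-I(V_b;W_b)\\&=I(V_b;W_b)-I(V_b;W_b\mid S_b^-)-I(V_b;W_b\mid S_b^+).\end{aligned}$$

Exact repair gives $I(V_b;W_b)\ge\epsilon$. The variables $S_1^+,\dots,S_k^+$ and $W_{b+1},\dots,W_k$ together determine $V_b$. So the chain rule gives

$$\mathcal M\le\sum_{b\in K}\big[H(S_b^+)+H(W_b\mid V_b,S_b^+)\big]=k\alpha-\sum_{b\in K}I(V_b;W_b\mid S_b^+).$$

The last sum is therefore at most $\Delta$. Reversing the order gives the same bound for $S_b^-$. It follows that $\sum_b I(S_b^-;S_b^+)\ge\gamma$. Together with (11),

$$k\,u_{k-1}=\sum_{b\in K}H(S_b^-,S_b^+)\le 2\sum_{i=1}^{k-1}u_i-\gamma\le k(k-1)\beta-3\gamma. \tag{12}$$

Third, suppose we know $W_k$, the messages from $Q$ to $[k-1]$, and the messages $S_{ba}$ with $b<a\le k-1$. We can then repair nodes $k-1,k-2,\dots,1$ in turn. Hence

$$\mathcal M\le\alpha+q\,u_{k-1}+\sum_{i=1}^{k-2}u_i=\alpha+(q-1)u_{k-1}+\sum_{i=1}^{k-1}u_i .$$

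Substituting (11), (12) and $\mathcal M-\alpha=(k-1)(\epsilon+q\beta)-\Delta$ gives (10). ∎

## IV. Optimality of cascade codes

To compare (7) with cascade codes we need one estimate on random subsets. Write $x_+=\max\{x,0\}$.

*Lemma 3:* Let $B$ be a uniformly random $b$-subset of $[k]$, and let $h=|B\cap[j]|$. If $1\le s\le\min\{b,j\}$ and $b+j-s\le k$, then

$$\mathbb E(h-s)_+\le\frac{(b-s)(j-s)}{k}.$$

*Proof:* Share the value $(h-s)_+$ equally among the $h$ points of $B\cap[j]$. By symmetry,

$$k\,\mathbb E(h-s)_+=bj\;\mathbb E\big[(1-s/h)_+\,\big|\,1\in B\big].$$

For fixed $b$ and $j$, the conditional law of $h$ decreases stochastically as $k$ grows. So the left side is largest at $k=b+j-s$. There $h\ge s$ always holds, and the value is $bj-s(b+j-s)=(b-s)(j-s)$. ∎

Our main result is the following.

*Theorem 1:* Let $2\le m\le k-1$. Put $\delta_2=0$, and for $m\ge3$ put

$$\delta_m=\min\left\{\frac{k-m-1}{2(d-m)},\ \frac{(d-k)(m-1)}{3(k-m)}\right\}.$$

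Then at every point of segment $m$,

$$\mathcal M_{\rm cas}\le\mathcal M_{\rm ex}\le\mathcal M_{\rm cas}+\delta_m\,(\mathcal M_0-\mathcal M_{\rm cas}). \tag{13}$$

In particular, $\mathcal M_{\rm ex}=\mathcal M_{\rm cas}$ on segments $2$ and $k-1$.

*Proof:* By (3), together with $\beta_1=1$ and $\beta_2=d-1$, modes $1$ and $2$ satisfy (10) with equality. Since (10) is linear and bounds $\mathcal M$ from above, this proves the case $m=2$.

Now let $m\ge3$ and put $\kappa=k-m$. Since $j\epsilon-\theta\Delta=(j-\theta)\epsilon-\theta\Lambda$, Proposition 1 says that every code satisfies

$$C\Lambda\ \ge\ L(\alpha,\beta):=\sum_{\mathcal P}\pi(j,\theta)(j-\theta)\epsilon-A\beta,\qquad\text{where } C=\sum_{\mathcal P}\pi(j,\theta)\,\theta>0 .$$

The function $L$ is linear. It therefore suffices to show that

$$L(\alpha_\mu,\beta_\mu)\ge(1-\delta_m)\,C\Lambda_\mu\qquad\text{for }\mu\in\{m-1,m\}. \tag{14}$$

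*Step 1: the slack at a cascade code.* We apply the identity (8) with the parameters of mode $\mu$ and the numbers

$$g_j(\theta)=\sum_i\binom ji(i-\theta)_+\,a^{k-j}_{\mu-i},\qquad \phi_j(\theta)=\sum_i\binom ji(i-\theta)_+\,a^{k-j+1}_{\mu+1-i}.$$

These vanish when $j=\theta$, and $g_j(0)=j\,a^{k-1}_{\mu-1}=j\beta_\mu$. Also $g_j(m)=0$, because $\mu\le m$.

Use $\binom ji=\binom{j-1}{i}+\binom{j-1}{i-1}$ to split $\phi_j(\theta)$ into two sums. The second sum is $g_{j-1}(\theta-1)$. By the first identity in (2), the first sum is $\phi_{j-1}(\theta)-g_{j-1}(\theta)$. Hence $E(j,\theta)=0$.

The second identity in (2) gives

$$\phi_j(\theta)-q\,g_j(\theta)=\sum_i\binom ji\binom{k-j}{\mu+1-i}(i-\theta)_+ .$$

With $i-\theta$ in place of $(i-\theta)_+$, this sum would equal $j\epsilon_\mu-\theta\Delta_\mu$. Hence

$$R(j,\theta)=\sum_i\binom ji\binom{k-j}{\mu+1-i}(\theta-i)_+ ,$$

and (8) becomes

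$$C\Lambda_\mu-L(\alpha_\mu,\beta_\mu)=\sum_{\mathcal P}\pi(j,\theta)R(j,\theta). \tag{15}$$

*Step 2: bounding each term.* Fix $(j,\theta)\in\mathcal P$ with $\pi(j,\theta)>0$. Put $s=j-\theta$ and $f=\kappa-s$. Since $T_{m-\theta}\ge m-\theta$, we have $0\le f<\kappa$.

Let $b=k-\mu-1$, so that $b\le\kappa$ and $\Lambda_\mu=\Delta_\mu b/k$. Passing to complements of $(\mu+1)$-sets shows that $R(j,\theta)=\Delta_\mu\,\mathbb E(h-s)_+$, with $h$ as in Lemma 3. This is zero if $b\le s$. Otherwise the lemma applies, because $b+j-s=b+\theta\le\kappa+m=k$. It gives

$$R(j,\theta)\le\Delta_\mu\frac{(b-s)\theta}{k}=\Big(1-\frac sb\Big)\theta\Lambda_\mu\le\frac f\kappa\,\theta\Lambda_\mu .$$

So the right side of (15) is at most $C\Lambda_\mu\,\bar f/\kappa$, where $\bar f$ is the mean of $f$ under the weights $\pi(j,\theta)\theta$. To prove (14), it remains to show that $\bar f/\kappa\le\delta_m$.

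*Step 3: bounding the mean.* Let $F_i=T_i-i$ be the number of failures before the $i$th success. With $i=m-\theta$ we have $\pi(j,\theta)=\Pr\{F_i=f\}$. The total weight of the value $f$ is therefore

$$c_f=\sum_{i=0}^{m-1}(m-i)\Pr\{F_i=f\},\qquad 0\le f<\kappa .$$

Dropping the restriction $f<\kappa$ can only increase the mean. Since $\mathbb E F_i=(q-1)i$,

$$\bar f\le(q-1)\frac{\sum_{i<m}(m-i)\,i}{\sum_{i<m}(m-i)}=\frac{(d-k)(m-1)}{3}.$$

This gives the second bound in the definition of $\delta_m$, and it finishes the proof when $q=1$.

Let $q\ge2$, and let $Y_f$ be the number of successes before the $f$th failure. That failure is followed by at least $t$ consecutive successes with probability $q^{-t}$, independently of $Y_f$. Hence

$$c_0=\sum_{t\ge0}q^{-t}(m-t)_+,\qquad c_f=\mathbb E\sum_{t\ge1}q^{-t}(m-Y_f-t)_+\quad(f\ge1).$$

It follows that $c_1\ge c_2\ge\cdots$ and $c_0\ge q\,c_1$. The values $1\le f<\kappa$ thus carry at most a fraction $(\kappa-1)/(q+\kappa-1)$ of the weight, and their mean is at most $\kappa/2$. Therefore

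$$\frac{\bar f}{\kappa}\le\frac{\kappa-1}{2(q+\kappa-1)}=\frac{k-m-1}{2(d-m)} .$$

This proves (14), and hence (13). ∎

When $d=k$, every $\delta_m$ vanishes and we recover the theorem of [14]. For general $d$ we draw three consequences.

*Corollary 1 (the whole tradeoff, approximately):* For all $(n,k,d)$ and all $q\beta\le\alpha\le d\beta$,

$$k\alpha-\mathcal M_{\rm ex}\ge\Big(1-\frac{k}{2d}\Big)(k\alpha-\mathcal M_{\rm cas})\qquad\text{and}\qquad \mathcal M_{\rm ex}\le1.052\,\mathcal M_{\rm cas}.$$

*Proof:* The first claim follows from (13), since $\delta_m\le k/(2d)$ and $\mathcal M_0\le k\alpha$.

For the second, it suffices to bound $\delta_m\Lambda_\mu/\mathcal M_\mu$ for $3\le m\le k-1$ and $\mu\in\{m-1,m\}$. Put $x=(q-1)/k$. By (3) we have $\Lambda_\mu\le\epsilon_\mu(k-m)/m$, so

$$\delta_m\Lambda_\mu\le\frac{kx(m-1)}{3m}\,\epsilon_\mu .$$

Also $\beta_\mu\ge\binom{k-1}{\mu-1}+(q-1)\binom{k-1}{\mu-2}\ge\epsilon_\mu(m-1)(1+x)/k$. Hence

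$$\mathcal M_\mu=kq\beta_\mu+\frac{k\mu}{\mu+1}\epsilon_\mu\ge k\epsilon_\mu(m-1)\Big(x+x^2+\frac1m\Big).$$

The ratio is therefore at most $x/\big(3(mx^2+mx+1)\big)\le1/(9+6\sqrt3)<0.052$. ∎

*Corollary 2 (where exact repair is free):* Let $\beta>0$ and $q\beta\le\alpha\le d\beta$. Then $\mathcal M_{\rm ex}(\alpha,\beta)=\mathcal M_{\rm cut}(\alpha,\beta)$ if and only if $\alpha=d\beta$ or

$$\frac\alpha\beta\le q+\frac1{1+q+\dots+q^{k-2}}. \tag{16}$$

*Proof:* Mode $k-1$ has $\epsilon=1$ and $\beta=1+q+\dots+q^{k-2}$, so (16) describes segment $k$. Cascade codes attain (1) on this segment and at the MBR point.

Now suppose that (16) fails and $\alpha<d\beta$. If $\epsilon\le\beta$, then $\mathcal M_{\rm cut}=\mathcal M_0$, and $\mathcal M_{\rm cas}<\mathcal M_0$ by (3). Since $\delta_m<1$, Theorem 1 gives $\mathcal M_{\rm ex}<\mathcal M_{\rm cut}$.

The range $\epsilon>\beta$ was already excluded in [5], [7]; here is a short proof. Choose $3\le k'\le k$ with $(k'-2)\beta\le\epsilon<(k'-1)\beta$. Keep $d+1$ nodes and condition on the contents of $k-k'$ of them. For each value of those contents, the other nodes form a code with parameters $k'$ and $q$. Their conditional entropy is at least $\mathcal M-(k-k')\alpha$. Averaging (10) over the values shows that it holds with $k'$ in place of $k$ and with the original $\epsilon$, $\beta$ and $\Delta$.

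At the cut-set bound, $\Delta=(k'-1)\epsilon-\binom{k'-1}{2}\beta$. For this value,

$$(k'-1)\epsilon-\Delta=\binom{k'-1}{2}\beta,\qquad k'\epsilon-2\Delta=(k'-2)\big((k'-1)\beta-\epsilon\big)>0 .$$

So (10) is strictly violated at the cut-set bound, and $\mathcal M_{\rm ex}<\mathcal M_{\rm cut}$. ∎

Corollary 2 also bounds the size of a node. Suppose $\alpha$ and $\beta$ are whole numbers of symbols over any alphabet, and a code meets (1) strictly between the MSR and MBR points. Then $\epsilon\ge1$, so (16) forces $\alpha\ge1+q+\dots+q^{k-1}$. For $k\ge3$, the cascade code of mode $k-1$ attains this value.

*Corollary 3 (exact results):* For all $(n,k,d)$ with $k\ge3$, the cascade codes of modes $1$, $2$, $k-2$, $k-1$ and $k$ are optimal among all exact-repair codes. In particular, every cascade code with $k\le5$ is optimal. For $k=4$ and every $d$, the complete tradeoff is given by (1) together with

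$$(3q^2+2q+1)\,\mathcal M\le(8q^2+5q+2)\,\alpha+(4q^3+3q^2+2q+1)\,\beta,$$

$$(3q+3)\,\mathcal M\le(6q+4)\,\alpha+(6q^2+8q+6)\,\beta .$$

*Proof:* The listed modes are the endpoints of segments $2$, $k-1$ and $k$. For $k=4$ there are no other segments, and the displayed inequalities are (9) and (10). ∎

## V. Evaluation

### A. Quantitative results

Table I applies Theorem 1 to the $(14,7)$ system of [1] with $d=13$. Here $\delta_3=3/20$, $\delta_4=1/9$ and $\delta_5=1/16$, while $\delta_2=\delta_6=0$. The last three columns are file sizes.

| Mode | $\alpha$ | $\beta$ | Cascade code | Our upper bound | Cut-set bound |
|---|---|---|---|---|---|
| 1 | 13 | 1 | 70 | 70 | 70 |
| 2 | 99 | 12 | 658 | 658 | 675 |
| 3 | 629 | 87 | 4368 | 4369.67 | 4383 |
| 4 | 3809 | 542 | 26642 | 26642.38 | 26648 |
| 5 | 22875 | 3267 | 160118 | 160118 | 160119 |
| 6 | 137257 | 19608 | 960798 | 960798 | 960798 |
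| 7 | 823543 | 117649 | 5764801 | 5764801 | 5764801 |

**TABLE I:** Achievable file sizes and upper bounds for $(n,k,d)=(14,7,13)$.

Five of the seven codes are exactly optimal. Along the whole curve, (13) determines the largest file size to within $0.5\%$.

The improvement over the cut-set bound grows with $k$. At mode $2$, once $d>\binom{k-1}{2}$, the cut-set bound guarantees an overhead of only $\binom{k-1}{2}$. By Theorem 1 the true minimum is $\binom k3$, which is $k/3$ times larger.

### B. Qualitative comparison

Our results leave little room for nonlinear codes. They cannot meet the cut-set bound at any point where cascade codes miss it. They cannot improve either end of the curve. They can remove at most a fraction $k/(2d)$ of the overhead of cascade codes, and this fraction vanishes for low-rate systems.

We have not determined the tradeoff on segments $3,\dots,k-2$ when $d>k\ge5$. Equation (15) shows where our bound loses: all of its slack at the cascade parameters comes from Lemma 1. That lemma charges for every parity check on $K$, including those that involve fewer than $\theta$ of the $j$ nodes under consideration. Proposition 2 avoids this charge on segment $2$, and no such charge arises on segment $k-1$ or when $d=k$. Avoiding it on the remaining segments would prove the conjecture in full.
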